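\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SC}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\A}{\dot{\mathbf A}}
\newcommand{\B}{\dot{\mathbf B}}
\newcommand{\F}{\dot{\mathbf F}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

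\title[Tauberian characterizations on homogeneous groups]{Tauberian characterizations of Besov and Triebel-Lizorkin spaces on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines all Schwartz functions whose dilates characterize the spaces $\B^\sigma_{p,q}(N)$ and $\F^\sigma_{p,q}(N)$ on a homogeneous group $N$, for all $p,q\in(0,\infty]$ and $\sigma\in\R$. They are the functions whose moments vanish up to degree $\sigma$ and whose dilates have no common null vector in any nontrivial irreducible unitary representation. The exact range of exponents for the Peetre maximal function is also found. The characterizations extend to kernels of limited smoothness and decay, and the condition on representations is shown to be equivalent to a Calder\'on reproducing formula.
\end{abstract}

\maketitle
\tableofcontents
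\allowdisplaybreaks

\section{Introduction}

The Besov and Triebel-Lizorkin spaces on $\R^d$ leave much freedom in the choice of the kernel defining them. By the theorems of Bui, Paluszy\'nski and Taibleson \cite{BPT1,BPT2,BT}, one may use any Schwartz function that has enough vanishing moments and satisfies a Tauberian condition, that is, a nonvanishing condition for its Fourier transform along each ray. Bui and Candy \cite{BC} extended this to nonsmooth kernels. On homogeneous groups, the available characterizations either use functions of a fixed operator (see, e.g., \cite{FM}, and \cite{Ca} for filtered groups), or assume that the kernel is part of a reproducing formula \cite{FS,Sa,HRRV}.

The most general result of the second kind known to us is due to Hu, Rottensteiner, Ruzhansky and van Velthoven \cite[Theorem 5.1]{HRRV}. It characterizes $\B^\sigma_{p,q}(N)$ and $\F^\sigma_{p,q}(N)$ by the convolutions $f*\phi_t$ and their Peetre maximal functions of exponent $a$, under three hypotheses. The kernel $\phi$ is a Schwartz function with all moments vanishing. It satisfies a Calder\'on formula together with a second function of this class. Finally, $a>\max\{a_0,|\sigma|\}$, where $Q$ is the homogeneous dimension and
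\begin{equation}\label{eq:a0}
a_0=\frac Qp\ \text{ for }\B^\sigma_{p,q},\qquad a_0=\frac{Q}{\min\{p,q\}}\ \text{ for }\F^\sigma_{p,q}.
\end{equation}
(For $\F^\sigma_{\infty,\infty}$ it is also assumed that $a>Q$.) Our aim is to replace these hypotheses by necessary and sufficient conditions.

\subsection{Setting and content}
Let $\Gamma$ be $(0,\infty)$ or $2^{\Z}$. We call $\phi\in L^1(N)$ \emph{Tauberian} if
\begin{equation}\label{eq:T}\tag{T}
\bigcap_{t\in\Gamma}\ker\widehat{\phi_t}(\pi)=\{0\}\quad\text{for every nontrivial irreducible unitary representation $\pi$ of $N$},
\end{equation}
where $\widehat\phi(\pi)=\int\phi(x)\pi(x)^*\,dx$. On $\R^d$ this says that $\widehat\phi$ does not vanish identically on any orbit $\Gamma\xi$, $\xi\neq0$. Let $\A$ stand for $\B^\sigma_{p,q}(N)$ or $\F^\sigma_{p,q}(N)$, let $Y$ be the corresponding mixed-norm space on $N\times\Gamma$, and put $W_\phi f(x,t)=f*\phi_t(x)$.

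The main result, Theorem \ref{thm:main}, concerns an arbitrary $\phi\in\SC(N)$ and estimates valid for all $f\in\SC'(N)$. With $\PP$ denoting the polynomials, it states that
\begin{align}
\|f\|_{\A}\lesssim\|W_\phi f\|_Y\quad&\Longleftrightarrow\quad\phi\text{ is Tauberian},\label{eq:i1}\\
\inf_{P\in\PP}\|W_\phi(f+P)\|_Y\lesssim\|f\|_{\A}\quad&\Longleftrightarrow\quad\text{the moments of $\phi$ of degree $\le\sigma$ vanish}.\label{eq:i2}
\end{align}
Moreover, if $\phi\ne0$ has these vanishing moments, then the estimate in \eqref{eq:i2} holds for the Peetre maximal function if and only if $a>a_0$.

Theorem \ref{thm:rough} gives the characterizations for integrable kernels of smoothness $K$, decay $L$ and cancellation $M$, in the sense of Definition \ref{def:type}, where
\begin{equation}\label{eq:adapted}
K>J-Q-\sigma,\qquad L>J,\qquad M>\sigma,\qquad\text{with } J:=\max\{Q,a_0\}.
\end{equation}
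These are the thresholds of Frazier and Jawerth \cite{FJ} for almost diagonal operators; we do not study their optimality. Even on $\R^d$ they are lower than the thresholds $K>a_0-\sigma$ and $L>Q+a_0$ that result from the hypotheses of \cite[Theorem 1.1]{BC}.

In Section \ref{sec:appl} we show that \eqref{eq:T} is equivalent to the Calder\'on conditions assumed in \cite{HRRV}. For $\Gamma=(0,\infty)$ this is closely related to the inversion theorem for homogeneous kernels satisfying the Rockland condition \cite{CGGP}, and its last step is an instance of the inverse-closedness proved in \cite{Gl}. Neither result is used here. We also show that the radial maximal function of any Schwartz function of integral one characterizes the Hardy spaces.

As in \cite{ST,BPT1,HRRV}, the central estimate is a sub-mean-value inequality. In those works it is derived from a reproducing formula. In Section \ref{sec:liouville} we obtain it instead by compactness from a Liouville theorem, in the manner of Simon's proof of the Schauder estimates \cite{Si}. The Liouville theorem combines a descent along a central series, an idea familiar from the work of Helffer and Nourrigat \cite{HN}, with a cut-off argument of the type introduced by Shnol' \cite{Sh}. The estimates of Section \ref{sec:aux} are variants of the almost diagonal calculus of \cite{FJ}. On $\R^d$, the need for $a>d/q$ in Peetre's inequality was shown by Christ and Seeger \cite{CS}; see also \cite{Pa} for $p=\infty$. Our counterexample uses their idea of sparse bumps placed almost independently at many scales.

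\subsection{Notation}
We write $s\wedge t$ and $s\vee t$ for the minimum and the maximum. The symbols $\lesssim$ and $\asymp$ hide constants that may depend on the group, the kernels and the parameters, but not on the function being estimated. Quasi-norms may take the value $\infty$.

\section{Analysis on homogeneous groups}\label{sec:prelim}

This section fixes the conventions and lists the results that we take from \cite{HRRV}. For background see \cite{FS}.

\subsection{Dilations and convolutions}
Let $N$ be a homogeneous group with dilations $\delta_t(x)=tx$. Fix a basis $X_1,\dots,X_d$ of its Lie algebra consisting of eigenvectors of the dilations, with weights $1\le v_1\le\dots\le v_d$, so that $Q=\sum v_j$. In exponential coordinates, the \emph{degree} of $x^\alpha$, and of the moment $\int x^\alpha\phi$, is $[\alpha]=\sum v_j\alpha_j$. We use a symmetric homogeneous norm with $|xy|\le|x|+|y|$, which exists by \cite{HS}; another choice only affects constants. Put $\jb x=1+|x|$, $B(x,R)=\{y:|x^{-1}y|<R\}$ and $B_R=B(e,R)$. Further,
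\[
\phi_t(x)=t^{-Q}\phi(t^{-1}x),\quad \widetilde\phi(x)=\overline{\phi(x^{-1})},\quad \rho(z)\phi(x)=\phi(xz),\quad f*\phi(x)=\int f(xy^{-1})\phi(y)\,dy.
\]
The Schwartz functions with all moments vanishing form the space $\SC_0$. Its annihilator in $\SC'$ is $\PP$, so $\SC_0'=\SC'/\PP$.

Let $\nu$ be the Haar measure of $\Gamma$ giving mass one to the sets $I_j=\Gamma\cap[2^j,2^{j+1})$. The group $G=N\rtimes\Gamma$ has product $(x,t)(y,s)=(x\,\delta_t(y),ts)$ and left Haar measure $dg=t^{-Q}dx\,d\nu(t)$. We identify $x\in N$ with $(x,1)$. The function $\|(x,t)\|=1+|x|+t+t^{-1}$ is submultiplicative, and $\|g^{-1}\|\le\|g\|^2$.

\subsection{Function spaces}
Fix $p,q\in(0,\infty]$ and $\sigma\in\R$. For $\A=\B^\sigma_{p,q}$, and for $\A=\F^\sigma_{p,q}$ with $p<\infty$, the quasi-norm of $Y=Y^\sigma_{p,q}$ is respectively
\[
\big\|\,t^{-\sigma}\|F(\cdot,t)\|_{L^p}\big\|_{L^q(\nu)}\qquad\text{and}\qquad\big\|\,\|t^{-\sigma}F(x,t)\|_{L^q(d\nu(t))}\big\|_{L^p(dx)}.
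\]
For $\A=\F^\sigma_{\infty,q}$ with $q<\infty$ it is
\[
\sup_{x\in N,\,\tau>0}\Big(\frac1{|B(x,\tau)|}\int_{B(x,\tau)}\int_{t\le\tau}|t^{-\sigma}F(y,t)|^q\,d\nu(t)\,dy\Big)^{1/q}.
\]
The space $\F^\sigma_{\infty,\infty}$ equals $\B^\sigma_{\infty,\infty}$ by \cite[Proposition 4.5]{HRRV} and is treated as a Besov space. For $a>0$, the two Peetre maximal functions are
\[
F_a^*(x,t)=\sup_{y\in N}\frac{|F(y,t)|}{(1+|y^{-1}x|/t)^a},\qquad F_a^{**}(x,t)=\sup_{s\in\Gamma\cap[t/2,2t]}F_a^*(x,s).
\]
We fix $0<r<\min\{1,p,q\}$. For $t\in I_j$ and compact $E\subseteq G$ we also put
\[
F^\sharp(x,t)=\sup_{B(x,2^j)\times I_j}|F|,\qquad A_EF(g)=\Big(\int_E|F(gh)|^r\,dh\Big)^{1/r}.
\]

We use the following three facts.
\begin{enumerate}[(F1)]
\item There is $\eta=\widetilde\eta\in\SC_0$ such that, for both choices of $\Gamma$, the formula $f=\int_\Gamma f*\eta_t*\eta_t\,d\nu(t)$ holds in $\SC_0$, in $L^2$, and weakly in $\SC_0'$. This is the spectral multiplier kernel constructed in \cite[Proposition 3.4]{HRRV}; note that $\sum_jm(2^j\cdot)^2=1$ implies $\int m(t)^2\,dt/t=\log2$. We fix $\eta$ throughout.
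\item $\|f\|_{\A}\asymp\|W_\eta f\|_Y\asymp\|(W_\eta f)^\sharp\|_Y$ for $f\in\SC_0'$. This follows from \cite[Corollary 4.3 and Theorem 5.1]{HRRV}, applied to $\eta$ with one large value of $a$.
\item If $\varphi,\psi\in\SC_0$, then each Schwartz seminorm of $\varphi*\psi_t$ and of $\psi_t*\varphi$ is $O((t\wedge t^{-1})^m)$ for every $m$, by \cite[Lemma 3.1]{HRRV}. In particular, $|W_\psi\varphi(g)|\lesssim_m\|g\|^{-m}$.
\end{enumerate}

\subsection{The Tauberian condition}
Let $Z$ consist of the elements $\exp X_j$ and $\exp(\sqrt2X_j)$, $1\le j\le d$. It generates a dense subgroup of $N$. Define the difference operator
\[
\Delta=\sum_{z\in Z}(1-\rho(z^{-1}))(1-\rho(z)).
\]

\begin{lemma}\label{lem:taub}
Let $\phi\in L^1(N)$.
\begin{enumerate}[\rm(i)]
\item If $\phi$ is not Tauberian, then $W_\phi f=0$ for some bounded continuous $f\notin\PP$.
\item If $\int\phi\ne0$, then $\phi$ is Tauberian.
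\item If $\phi$ is Tauberian, so is $\Delta\phi$. If $\phi$ is rapidly decreasing, then the moments of $\Delta^n\phi$ of degree $<2n$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi$ and $v\ne0$ violate \eqref{eq:T}, and put $f=\langle\pi(\cdot)v,v\rangle$. Then $f*\phi_t=\langle\pi(\cdot)\widehat{\phi_t}(\pi)v,v\rangle=0$. If the bounded function $f$ were a polynomial, it would be constant, and $v$ would be fixed by $\pi$.

(ii) As $t\to0$, the operators $\widehat{\phi_t}(\pi)$ converge strongly to the scalar $\int\phi$.

(iii) We have $\widehat{(\Delta\phi)_t}(\pi)=\big[\sum_{z}(1-\pi(tz))^*(1-\pi(tz))\big]\widehat{\phi_t}(\pi)$. A null vector of the bracket is fixed by $\pi(tZ)$, hence by $\pi(N)$, and so it is zero. For the last claim, note that each operator $1-\rho(z)$ lowers the degree of a polynomial by at least one.
\end{proof}

\section{Auxiliary estimates}\label{sec:aux}

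Here we introduce the positive operators that majorize all our convolutions, and prove their mapping properties.

\subsection{Majorants}
For $L>Q$ let $\Theta_t^L(x)=t^{-Q}(1+|x|/t)^{-L}$. We recall the elementary bounds
\begin{equation}\label{eq:theta}
\Theta^L_s*\Theta^L_t\lesssim\Theta^L_{s\vee t},\qquad \Theta^L_t\le(t/s)^{L-Q}\Theta^L_s\quad\text{if } t\ge s.
\end{equation}
A \emph{triple} is an element $\lambda=(K,L,M)\in\R^3$ with $L>Q$. Inequalities between triples are meant in every component. Let $c_\lambda(u)=u^K$ for $u\le1$ and $c_\lambda(u)=u^{-M}$ for $u\ge1$, and put $\kappa_\lambda(z,u)=u^Qc_\lambda(u)\Theta^L_{1\vee u}(z)$. For $g=(x,t)$ define
\[
\K_\lambda F(g)=\int_G|F(gh)|\kappa_\lambda(h)\,dh=\int_\Gamma c_\lambda(s/t)\,\big(|F(\cdot,s)|*\Theta^L_{s\vee t}\big)(x)\,d\nu(s).
\]
If $\mu<\lambda$, then $\kappa_\lambda/\kappa_\mu\in C_0(G)$. By the triangle inequality, $\kappa_\lambda(g'hg'')\asymp\kappa_\lambda(h)$ for $g',g''$ in a compact set, and $\kappa_\lambda(xh)\le\jb x^L\kappa_\lambda(h)$ for $x\in N$. Consequently, for $g'$ in a compact set,
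\begin{equation}\label{eq:harnack}
\K_\lambda F(gg')\asymp\K_\lambda F(g),\qquad \K_\lambda F(xg')\lesssim\jb x^L\K_\lambda F(e).
\end{equation}
In particular, $\K_\lambda F$ is finite everywhere or nowhere.

A triple is \emph{balanced} if $L\le Q+K+M$, and \emph{adapted} (to $\A$) if \eqref{eq:adapted} holds. If $\lambda$ is adapted, there is a balanced adapted $\mu<\lambda$: lower $K$ and $M$ slightly and take the second component close to $J$. The componentwise maximum of two balanced triples is balanced.

\begin{lemma}\label{lem:absorb}
Let $\mu=(K,L,M)$ be balanced, $\theta>0$ and $\mu'=(K+\theta,L,M+\theta)$. There is $\eps>0$ with the following property. If $\K_\mu F<\infty$ and $|F|\le\eps\K_{\mu'}F+|H|$ on $G$, then $\K_\mu F\le2\K_\mu H$.
\end{lemma}

\begin{proof}
Since $K+M>0$, we have $c_\mu(u)=u^K\wedge u^{-M}$. Hence
\[
c_\mu(s/t)\,c_\mu(u/s)\Big(1\vee\frac s{u\vee t}\Big)^{K+M}\le c_\mu(u/t).
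\]
Indeed, for $s\le u\vee t$ this is the supermultiplicativity of $c_\mu$, and for $s\ge u\vee t$ equality holds. Using \eqref{eq:theta} and $L-Q\le K+M$, we get
\[
\int_\Gamma c_\mu(s/t)c_{\mu'}(u/s)\,\Theta^L_{u\vee s}*\Theta^L_{s\vee t}\,d\nu(s)\lesssim c_\mu(u/t)\,\Theta^L_{u\vee t}\int_\Gamma\Big(\frac us\wedge\frac su\Big)^\theta d\nu(s).
\]
Thus $\K_\mu\K_{\mu'}F\le C\K_\mu F$. Take $\eps=1/(2C)$ and apply $\K_\mu$ to the hypothesis.
\end{proof}

\subsection{Almost orthogonality}

\begin{definition}\label{def:type}
A function $\phi\in L^1(N)$ is of \emph{type} $\lambda=(K,L,M)$ if $|\eta_u*\phi|\lesssim c_\lambda(u)\Theta^L_{1\vee u}$ for all $u\in\Gamma$.
\end{definition}

\begin{lemma}\label{lem:type}
Let $M\ge0$, and let $\phi$ be bounded and rapidly decreasing, with vanishing moments of degree $<M$. Then $\phi$ is of type $(0,L,M)$ for all $L$. If also $\phi\in\SC$, then it is of type $(K,L,M)$ for all $K$ and $L$. In the other direction, every function of a type with $M>0$ has integral zero.
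\end{lemma}

\begin{proof}
Let $\psi\in\SC$ and $m\ge0$. By Taylor's formula in exponential coordinates, each of $\psi(zy^{-1})$ and $\psi(y^{-1}z)$ differs from a polynomial in $y$ of degree $<m$ by $O(|y|^m\jb y^C\jb z^{-L})$, where $C=C(m,L)$. Now
\[
u^Q\,\eta_u*\phi(uz)=\int\eta\big(z(u^{-1}y)^{-1}\big)\phi(y)\,dy,\qquad \eta_u*\phi(z)=\int\eta(y)\phi\big((uy)^{-1}z\big)\,dy.
\]
For $u\ge1$, expand $\eta$ in the first identity with $m=M$. For $u\le1$, the second identity gives the bound $\jb z^{-L}$, and for $\phi\in\SC$ we expand $\phi$ with $m=K\vee0$. The last assertion follows on letting $u\to\infty$ in the first identity.
\end{proof}

Let $\phi$ be of type $\lambda$. The continuous function $k_\phi(z,u)=u^Q\,\eta_u*\phi(z^{-1})$ satisfies $|k_\phi|\lesssim\kappa_\lambda$. So if $\K_\lambda F<\infty$, then
\[
T_\phi F(g):=\int_GF(gh)k_\phi(h)\,dh=\int_\Gamma F(\cdot,s)*(\eta_s*\phi_t)(x)\,d\nu(s),\qquad g=(x,t),
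\]
is continuous, and $|T_\phi F|\lesssim\K_\lambda F$. The operator $T_\phi$ commutes with left translations of $G$. The function $\rho(z)\phi$ is again of type $\lambda$, and
\begin{equation}\label{eq:right}
T_{\rho(z)\phi}F(g)=T_\phi F(gz),\qquad W_{\rho(z)\phi}f(g)=W_\phi f(gz).
\end{equation}

A kernel that is not a Schwartz function cannot be convolved with every distribution. We therefore let $\RR_\lambda$ be the set of $f\in\SC_0'$ such that $\K_\mu W_\eta f<\infty$ for some balanced $\mu<\lambda$. As in \cite{FJ}, the convolution is defined through the expansion (F1):
\[
W^\circ_\phi f:=T_\phi W_\eta f,\qquad f\in\RR_\lambda.
\]
By (F1), $W^\circ_\phi f=W_\phi f$ if $\phi\in\SC_0$, and almost everywhere if $f\in L^2\cap\RR_\lambda$. In particular, $W_\eta f=T_\eta W_\eta f$ for all $f\in\SC_0'$. Here we use that $|W_\eta f(g)|$ is bounded by a power of $\|g\|$, so that
\begin{equation}\label{eq:tempered}
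\K_{(m,m,m)}W_\eta f<\infty\quad\text{for all sufficiently large $m$, depending on $f$}.
\end{equation}

\begin{lemma}\label{lem:rep}
Let $f\in\SC'$ and $\K_\mu W_\eta f<\infty$, where $\mu=(K,L,M)$. There is $P\in\PP$ such that $W_\varphi(f+P)=T_\varphi W_\eta f$ for all $\varphi\in\SC$ with vanishing moments of degree $<M$.
\end{lemma}

\begin{proof}
These $\varphi$ form a closed subspace of $\SC$, invariant under dilations and translations, and they are of type $\mu$. On this subspace, the functional
\[
\varphi\mapsto\int_\Gamma f*\eta_s*\eta_s*\varphi(e)\,d\nu(s)-f*\varphi(e)
\]
is continuous by the Banach-Steinhaus theorem, and it vanishes on $\SC_0$. By the Hahn-Banach theorem it has the form $\varphi\mapsto P*\varphi(e)$ with $P\in\PP$. Evaluate it at $\rho(x)\varphi_t$.
\end{proof}

\subsection{Vector-valued inequalities}

\begin{lemma}\label{lem:vv}
Let $\lambda=(K,L,M)$ be a triple.
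\begin{enumerate}[\rm(i)]
\item Let $K>-\sigma$, $M>\sigma$ and $p,q>1$. Then $\|\K_\lambda F\|_Y\lesssim\|F\|_Y$. In the Besov case $q\le1$ is also allowed, provided that $F(x,\cdot)$ is constant on each $I_j$.
\item If $\lambda$ is adapted, then $\|\K_\lambda F\|_Y\lesssim\|F^\sharp\|_Y$.
\item $\|(A_EF)^\sharp\|_Y\lesssim_E\|F\|_Y$.
\item If $a>a_0$ and $\omega=\K_\lambda F$, then $\|\omega_a^{**}\|_Y\lesssim\|\omega\|_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H_j=2^{-j\sigma}\int_{I_j}|F(\cdot,s)|\,d\nu(s)$. By the inequalities of Minkowski and Jensen, or trivially in the last case, the function equal to $2^{j\sigma}H_j$ on $N\times I_j$ has quasi-norm $\lesssim\|F\|_Y$. For some $\eps>0$,
\begin{equation}\label{eq:discr}
t^{-\sigma}\K_\lambda F(\cdot,t)\lesssim\sum_j2^{-\eps|i-j|}H_j*\Theta^L_{2^{i\vee j}},\qquad t\in I_i.
\end{equation}
Convolution with $(2^{-\eps|j|})_j$ is bounded on every $\ell^q$. So the Besov case follows from Young's inequality on $N$. In the Triebel-Lizorkin case with $p<\infty$, bound $H_j*\Theta^L_s$ by the Hardy-Littlewood maximal function of $H_j$. This maximal operator is bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$ \cite{GLY}.

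It remains to treat $\F^\sigma_{\infty,q}$ with $q<\infty$. If $\|F\|_Y=1$, then $\int_B\sum_{j\le k}H_j^q\lesssim|B|$ for all $k$ and all balls $B$ of radius $2^k$. By Jensen's inequality, the $q$-th power of the sum in \eqref{eq:discr} is $\lesssim\sum_j2^{-\eps|i-j|}H_j^q*\Theta^L_{2^{i\vee j}}$. We sum this over $i\le k$ and integrate over $B=B(x_0,2^k)$. Covering $N$ by balls of radius $2^j$ shows that $H_j^q*\Theta^L_{2^j}\lesssim1$, so the terms with $j>k$ contribute $O(|B|)$. For $j\le k$ we have $\int_B\Theta^L_{2^{i\vee j}}(y^{-1}x)\,dx\lesssim(1+2^{-k}|y^{-1}x_0|)^{-L}$. These terms therefore contribute at most a multiple of
\[
\int_N\sum_{j\le k}H_j(y)^q\,(1+2^{-k}|y^{-1}x_0|)^{-L}\,dy\lesssim|B|.
\]

In the remaining parts we use that the quasi-norm of $|F|^\vartheta$ in $Y^{\sigma\vartheta}_{p/\vartheta,q/\vartheta}$ equals $\|F\|_Y^\vartheta$.

(ii) Cover $G$ by the boxes $B(y,2^{j-1})\times I_j$, where $j\in\Z$ and $y$ runs through a maximal $2^{j-1}$-separated set. The boxes have bounded overlap and measure $\asymp1$. On each of them $\sup|F|\le\inf F^\sharp$, and $\kappa_\lambda(g^{-1}\cdot)$ is constant up to a fixed factor. For $\vartheta\le1$, the inclusion $\ell^\vartheta\subseteq\ell^1$ thus gives
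\[
\K_\lambda F(g)^\vartheta\lesssim\int_GF^\sharp(gh)^\vartheta\kappa_\lambda(h)^\vartheta\,dh=\K_{\lambda'}\big((F^\sharp)^\vartheta\big)(g),\qquad\lambda'=((Q+K)\vartheta-Q,L\vartheta,M\vartheta).
\]
If $\vartheta<Q/J$ is close to $Q/J$, then by \eqref{eq:adapted} part (i) applies to $\lambda'$ and $Y^{\sigma\vartheta}_{p/\vartheta,q/\vartheta}$.

(iii) For a larger compact set $E'$ we have $(A_EF)^\sharp\le A_{E'}F\lesssim(\K_{(m,m,m)}|F|^r)^{1/r}$. Take $m$ large and apply (i).

(iv) Choose $\vartheta$ with $Q/a<\vartheta<Q/a_0$. By \eqref{eq:harnack}, for every $m$,
\[
\omega_a^{**}(x,t)^\vartheta\lesssim\big(\omega(\cdot,t)^\vartheta*\Theta_t^{a\vartheta}\big)(x)\lesssim\K_{(m,a\vartheta,m)}(\omega^\vartheta)(x,t).
\]
In the Besov case apply Young's inequality to the middle term. Otherwise apply (i) to the last term, with $m$ large.
\end{proof}

\section{Liouville and sub-mean-value properties}\label{sec:liouville}

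Throughout this section, $\phi$ is of type $\lambda=(K,L,M)$.

\subsection{Null solutions}
A \emph{null solution} for $\phi$ is a function $F$ on $G$ such that
\[
\K_\mu F<\infty\ \text{ for some balanced }\mu<\lambda,\qquad T_\eta F=F,\qquad T_\phi F=0.
\]
Null solutions are continuous, and they form a vector space invariant under left translations. Since $\eta$ is of every type, $T_\eta F=F$ implies $|F|\lesssim\K_\mu F$ for every triple $\mu$.

\begin{lemma}\label{lem:compact}
Let $\mu<\lambda$. Suppose that $\sup_n\K_\mu F_n(e)<\infty$ and $T_\eta F_n=F_n$. Then a subsequence converges pointwise to a function $F$ with $\K_\mu F<\infty$ and $T_\eta F=F$, and along it $T_\phi F_n\to T_\phi F$ pointwise.
\end{lemma}

\begin{proof}
Along a subsequence, the measures $F_n\kappa_\mu\,dh$ converge weak-$*$ to a finite measure $m$. For $\psi\in\{\eta,\phi\}$ and $g\in G$, the function $k_\psi(g^{-1}\cdot)/\kappa_\mu$ lies in $C_0(G)$. Hence
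\[
T_\psi F_n(g)\to\int_Gk_\psi(g^{-1}h)\kappa_\mu(h)^{-1}\,dm(h).
\]
In particular $F_n=T_\eta F_n$ converges pointwise to some $F$. By \eqref{eq:harnack} the $F_n$ are locally uniformly bounded, so $dm=F\kappa_\mu\,dh$. All claims follow.
\end{proof}

\subsection{Sub-mean-value property}

\begin{proposition}\label{prop:smv}
Suppose that $\phi$ has no nonzero null solution, and let $\mu<\lambda$ be balanced. Then there is a compact set $E\subseteq G$ such that
\[
|W_\eta f|\lesssim\K_\mu(A_EW^\circ_\phi f)\qquad\text{for all $f\in\SC_0'$ with }\K_\mu W_\eta f<\infty.
\]
If $\mu$ is also adapted, then these $f$ satisfy $\|f\|_{\A}\lesssim\|(A_EW_\phi^\circ f)^\sharp\|_Y$.
\end{proposition}

\begin{proof}
Take $\mu'<\lambda$ and $\eps$ as in Lemma \ref{lem:absorb}, and let $E_n=\{g:\|g\|\le n\}$. We claim that for some $n$,
\begin{equation}\label{eq:ehrling}
|F(e)|\le\eps\K_{\mu'}F(e)+nA_{E_n}(T_\phi F)(e)\quad\text{whenever $\K_{\mu'}F<\infty$ and $T_\eta F=F$}.
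\end{equation}
Otherwise there are $F_n=T_\eta F_n$ with $F_n(e)=1$, $\K_{\mu'}F_n(e)\le1/\eps$ and $A_{E_n}(T_\phi F_n)(e)\le1/n$. By Lemma \ref{lem:compact} and Fatou's lemma, a subsequence converges to a null solution $F$ with $F(e)=1$. This is a contradiction.

Applying \eqref{eq:ehrling} to the left translates of $W_\eta f$ gives $|W_\eta f|\le\eps\K_{\mu'}W_\eta f+nA_{E_n}W^\circ_\phi f$ on $G$. Since $|W_\eta f|\lesssim\K_\mu W_\eta f$, Lemma \ref{lem:absorb} yields the first assertion. The second follows from (F2) and Lemma \ref{lem:vv}(ii).
\end{proof}

\subsection{Localization in scale}
To exclude null solutions, we first find one that is controlled by a bounded range of scales.

\begin{lemma}\label{lem:slab}
If $\phi$ has a nonzero null solution, then it has a nonzero null solution $F$ with the following property. Let $\mu=(K_1,L_1,M_1)<\lambda$ be balanced, with $M_1>0$ and $\K_\mu F<\infty$. Then there is a compact set $I\subseteq\Gamma$ such that, with $F_0=\int_I|F(\cdot,s)|\,d\nu(s)$, the function $w=F_0*\Theta_1^{L_1}$ is finite and
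\begin{equation}\label{eq:slab}
|F(x,t)|\lesssim_m(t^{M_1}\wedge t^{-m})\,w(x)\qquad\text{for every }m>0.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We choose $F$. The groups $N_k=\exp\operatorname{span}\{X_{k+1},\dots,X_d\}$, $0\le k\le d$, are normal in $G$, and $N_d=\{e\}$. Let $k$ be the least index for which the space $\mathcal N$ of left $N_k$-invariant null solutions is nonzero. As $\int\eta=0$, the operator $T_\eta$ annihilates $N$-invariant functions, so $k\ge1$. Put $\gamma(\tau)=\exp(\tau X_k)$. These elements are central in $N/N_k$. Therefore
\begin{equation}\label{eq:central}
F(g\gamma(\tau)h)=F(\gamma(t^{v_k}\tau)gh),\qquad F\in\mathcal N,\quad g=(x,t),\quad h\in G.
\end{equation}

Let $\mathcal D$ be the set of $\beta\in\SC(\R)$ with $\widehat\beta\in C_c^\infty(\R\setminus\{0\})$. For $F\in\mathcal N$ put $F^\beta(g)=\int\beta(\tau)F(\gamma(\tau)g)\,d\tau$. By \eqref{eq:harnack} and Fubini's theorem, $F^\beta\in\mathcal N$ and $(F^\beta)^{\beta'}=F^{\beta*\beta'}$. We claim that
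\begin{equation}\label{eq:claim}
F\in\mathcal N\text{ and }F^\beta=0\text{ for all }\beta\in\mathcal D\quad\Longrightarrow\quad F=0.
\end{equation}
Indeed, under this hypothesis each function $\tau\mapsto F(\gamma(\tau)g)$ has Fourier transform supported in $\{0\}$. It is thus a polynomial, of degree at most $L$ by \eqref{eq:harnack}. Suppose that $F\ne0$ and let $n$ be the largest degree that occurs. Then $\sum_{i=0}^n(-1)^i\binom niF(\gamma(i)\,\cdot)$ is a nonzero element of $\mathcal N$ that is invariant under $\gamma(\R)$. So it is invariant under $N_{k-1}$, contrary to the choice of $k$.

By \eqref{eq:claim}, $\mathcal N$ contains a nonzero function of the form $F=H^{\beta_0}$. We fix it. If $\beta\in\mathcal D$ and $\widehat\beta=1$ on the support of $\widehat{\beta_0}$, then $F=F^\beta$.

\medskip\noindent\textbf{Step 2.} Given $\mu$, take $\mu'<\lambda$ and $\eps$ as in Lemma \ref{lem:absorb}. We show that, for some compact $I\subseteq\Gamma$,
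\begin{equation}\label{eq:outside}
|F|\le\eps\K_{\mu'}F\quad\text{outside }N\times I.
\end{equation}
If not, the inequality fails at points $g_n=(x_n,t_n)$ with $|\log t_n|\to\infty$. The functions $F_n=F(g_n\,\cdot)/F(g_n)$ lie in $\mathcal N$ and satisfy $\K_{\mu'}F_n(e)\le1/\eps$. By Lemma \ref{lem:compact}, a subsequence converges to some $F_\infty\in\mathcal N$ with $F_\infty(e)=1$.

Let $\beta'\in\mathcal D$ and $\beta_n'=t_n^{-v_k}\beta'(t_n^{-v_k}\,\cdot)$. By \eqref{eq:central},
\[
F(g_n)F_n^{\beta'}=F^{\beta_n'}(g_n\,\cdot)=F^{\beta*\beta_n'}(g_n\,\cdot).
\]
This vanishes for large $n$, because the Fourier supports of $\beta$ and $\beta_n'$ are then disjoint. By \eqref{eq:harnack} and dominated convergence, $F_\infty^{\beta'}=0$. This contradicts \eqref{eq:claim}.

\medskip\noindent\textbf{Step 3.} We have $w(x)\lesssim\K_\mu F(x)<\infty$. By \eqref{eq:outside}, Lemma \ref{lem:absorb} and \eqref{eq:theta},
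\begin{equation}\label{eq:rough}
|F(x,t)|\lesssim\K_\mu F(x,t)\le2\K_\mu(F\one_{N\times I})(x,t)\lesssim c_\mu(1/t)(1\vee t)^{L_1-Q}w(x).
\end{equation}
This is \eqref{eq:slab} for $t\le1$. For $t\ge1$, write $\beta$ as the $n$-th derivative of some $\beta_{[n]}\in\mathcal D$. From $F=T_\eta F$ we get $X_k^nF(\cdot,t)=t^{-nv_k}T_{X_k^n\eta}F(\cdot,t)$. So \eqref{eq:central} and integration by parts give
\[
|F(x,t)|=\Big|\int\beta(\tau)F(x\gamma(\tau),t)\,d\tau\Big|\lesssim_n t^{-nv_k}\int|\beta_{[n]}(\tau)|\,\K_\mu F(x\gamma(\tau),t)\,d\tau.
\]
Now use \eqref{eq:rough} and $w(xy)\le\jb y^{L_1}w(x)$, and take $n$ large.
\end{proof}

\subsection{Liouville property}

\begin{proposition}\label{prop:liouville}
Suppose that $M>0$ and that $\phi$ has a nonzero null solution. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $\phi$ is not Tauberian.
\item If $\lambda$ is adapted, there are $f_n\in L^2\cap\A$ with $\|f_n\|_{\A}\gtrsim1$ and $\|W_\phi f_n\|_Y\to0$.
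\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:slab}, and let $\mu=(K_1,L_1,M_1)<\lambda$ be balanced with $\K_\mu F<\infty$. Enlarging $\mu$, we may assume that $M_1>0$, and in (ii) that $\mu$ is adapted. For (i) we put $p=2$. In both cases $L_1>Q/(1\wedge p)$. Let $I$, $F_0$ and $w$ be given by the lemma, and write $\Theta=\Theta_1^{L_1}$.

\medskip\noindent\textbf{Step 1.} We select radii for a cut-off. Let $\Lambda\subseteq N$ be a maximal $1$-separated set. By the $p$-triangle inequality if $p\le1$, and by Schur's test if $p>1$,
\begin{equation}\label{eq:synth}
\Big\|\sum_{\xi\in\Lambda}c_\xi\Theta(\xi^{-1}\cdot)\Big\|_{L^p}\lesssim\|c\|_{\ell^p}.
\end{equation}
Let $b_\xi=\int_{B(\xi,1)}F_0$, so that $w\asymp\sum_\xi b_\xi\Theta(\xi^{-1}\cdot)$. Then $\sum_\xi b_\xi\jb\xi^{-L_1}<\infty$, and by \eqref{eq:slab} not all $b_\xi$ vanish. For $R\in\{8,8^2,\dots\}$ put
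\[
b(R)=\|(b_\xi)_{|\xi|<R}\|_{\ell^p},\qquad\bar b(R)=R^{-Q/p}b(R),\qquad\tau(R)=\sum_{|\xi|\ge8R}b_\xi\jb\xi^{-L_1}.
\]
We have $\bar b(R)\lesssim R^{L_1}$. Since $\sum_{|\xi|<R}b_\xi\lesssim R^{Q/(1\wedge p)}\bar b(R)$, we also have $\tau(R)\lesssim1\wedge\sup_{R'>R}\bar b(R')$. Splitting the sum for $w$ at $|\xi|=8R$ and using \eqref{eq:synth} gives
\[
R^{-Q/p}\|w\|_{L^p(B_{4R})}\lesssim\bar b(8R)+\tau(R).
\]

We claim that the right-hand side is $\lesssim\bar b(R)$ along a sequence $R\to\infty$. If $\bar b(R)\to0$, take the radii $R$ with $\bar b(R)\ge\bar b(R')$ for all $R'\ge R$. Otherwise $\bar b(R)\ge c>0$ for arbitrarily large $R$. Starting from such a radius, replace $R$ by $8R$ as long as $\bar b(8R)>8^{L_1+1}\bar b(R)$. This stops because $\bar b(R)\lesssim R^{L_1}$. At the final radius, $\bar b(8R)\lesssim\bar b(R)$ and $\tau(R)\lesssim1\lesssim\bar b(R)$. Thus in both cases
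\begin{equation}\label{eq:doubling}
\|w\|_{L^p(B_{4R})}\lesssim b(R)\ne0
\end{equation}
along a sequence $R\to\infty$. From now on $R$ belongs to this sequence.

\medskip\noindent\textbf{Step 2.} Let $\chi(x)=0\vee(3-|x|/R)\wedge1$, and define
\[
F_R(x,t)=\frac{\chi(x)F(x,t)}{b(R)},\qquad w_R=\frac{(w\one_{B_{3R+1}})*\Theta}{b(R)},\qquad f_R=\int_\Gamma F_R(\cdot,s)*\eta_s\,d\nu(s).
\]
Both $w$ and $w_R$ change by a factor of at most $\jb y^{L_1}$ under right translation by $y$. Hence \eqref{eq:synth}, \eqref{eq:doubling} and \eqref{eq:slab} give
\begin{equation}\label{eq:FR}
\|w_R\|_{L^p}\lesssim1,\qquad w\one_{B_{3R}}\lesssim b(R)w_R,\qquad F_R^\sharp(x,t)\lesssim_m(t^{M_1}\wedge t^{-m})w_R(x).
\end{equation}
As $F_R$ vanishes outside $B_{3R}\times\Gamma$, the integral defining $f_R$ converges absolutely in $L^2\cap L^\infty$. So $W_\psi f_R=T_\psi F_R$ for $\psi\in\{\eta,\phi\}$.

Let $t$ lie in a compact subset of $\Gamma$. Since $K+M_1>0$, we have for large $m$
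\[
\int_\Gamma c_\lambda(s/t)(s^{M_1}\wedge s^{-m})\,\Theta^L_{s\vee t}\,d\nu(s)\lesssim\Theta_1^L.
\]
Put $\theta=1\wedge(L-L_1)$. Then $|\chi(x)-\chi(y)|\le R^{-\theta}\jb{y^{-1}x}^\theta(\one_{B_{3R}}(x)+\one_{B_{3R}}(y))$. Using \eqref{eq:slab} and $w*\Theta\lesssim w$, we obtain
\[
\Big|T_\psi F_R(x,t)-\frac{\chi(x)T_\psi F(x,t)}{b(R)}\Big|\lesssim\frac1{b(R)}\int\frac{|\chi(y)-\chi(x)|\,w(y)}{\jb{y^{-1}x}^{L}}\,dy\lesssim R^{-\theta}w_R(x).
\]
Since $F$ is a null solution, this says that, locally uniformly in $t$,
\begin{equation}\label{eq:comm}
|W_\phi f_R(x,t)|+|W_\eta f_R(x,t)-F_R(x,t)|\lesssim R^{-\theta}w_R(x).
\end{equation}
For a function $H$ on $G$, let $[H]$ be the $\ell^p(\Lambda)$ quasi-norm of $\xi\mapsto\int_{B(\xi,1)}\int_I|H|\,d\nu\,dx$. By construction $[F_R]\ge1$, while $[W_\eta f_R-F_R]\lesssim R^{-\theta}$. Therefore
\begin{equation}\label{eq:lower}
[W_\eta f_R]\gtrsim1\quad\text{for large }R.
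\end{equation}

\medskip\noindent\textbf{Step 3.} We prove (i), so $p=2$. By \eqref{eq:FR}, \eqref{eq:comm} and \eqref{eq:lower},
\[
\|f_R\|_{L^2}\lesssim1,\qquad\|f_R*\phi_t\|_{L^2}\to0\quad(t\in\Gamma),\qquad\int_I\|f_R*\eta_t\|_{L^2}^2\,d\nu(t)\gtrsim1.
\]
The positive definite functions $\langle\rho(\cdot)f_R,f_R\rangle$ are uniformly bounded. Along a subsequence they converge weak-$*$ in $L^\infty$ to a function $\langle\pi(\cdot)v,v\rangle$, where $\pi$ is a cyclic unitary representation of $N$ \cite[Section 3.3]{Fo}. For $\psi\in L^1$ we have
\[
\|\widehat\psi(\pi)v\|^2=\iint\psi(x)\overline{\psi(y)}\langle\pi(yx^{-1})v,v\rangle\,dx\,dy=\lim_R\|f_R*\psi\|_{L^2}^2.
\]
Thus $\widehat{\phi_t}(\pi)v=0$ for all $t\in\Gamma$. By dominated convergence, $\widehat{\eta_s}(\pi)v\ne0$ for some $s\in I$.

Decompose $\pi$ as a direct integral of irreducible representations $\pi_\omega$ \cite[Section 7.4]{Fo}, and write $v=(v_\omega)$. For almost every $\omega$ we have $\widehat{\phi_t}(\pi_\omega)v_\omega=0$ for all $t$ in a countable dense subset of $\Gamma$, hence for all $t\in\Gamma$ by continuity. On a set of positive measure $\widehat{\eta_s}(\pi_\omega)v_\omega\ne0$. There $v_\omega\ne0$, and $\pi_\omega$ is nontrivial because $\int\eta=0$. So \eqref{eq:T} fails.

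\medskip\noindent\textbf{Step 4.} We prove (ii). For small $\eps>0$, the triple $\mu$ stays adapted when $\sigma$ is replaced by $\sigma\pm\eps$. By \eqref{eq:FR} and Lemma \ref{lem:vv}(ii), the functions $W_\eta f_R$ and $W_\phi f_R$ are bounded in $Y$ and in $Y^{\sigma\pm\eps}_{p,q}$. In particular $f_R\in\A$. Treating the scales in $[1/n,n]$ by \eqref{eq:comm} and the others by these bounds, we get
\[
\|W_\phi f_R\|_Y\lesssim n^{-\eps}+C_nR^{-\theta}\quad\text{for every }n.
\]
Hence $\|W_\phi f_R\|_Y\to0$. Finally, on each of the disjoint sets $B(\xi,1/2)\times I_0$ we have $\K_\lambda H\gtrsim\int_{B(\xi,1)}\int_I|H|$. So \eqref{eq:lower}, Lemma \ref{lem:vv}(ii) and (F2) give $1\lesssim\|\K_\lambda W_\eta f_R\|_Y\lesssim\|f_R\|_{\A}$.
\end{proof}

\section{Maximal characterizations}\label{sec:char}

In this section we prove the results announced in the introduction, starting with kernels of limited regularity.

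\subsection{Nonsmooth kernels}

\begin{theorem}\label{thm:rough}
Let $\phi$ be of an adapted type $\lambda=(K,L,M)$ with $M>0$, and let $a>a_0$.
\begin{enumerate}[\rm(i)]
\item $\A\subseteq\RR_\lambda$, and $\|(W^\circ_\phi f)_a^{**}\|_Y\lesssim\|f\|_{\A}$ for $f\in\A$.
\item If $\phi$ is Tauberian, then for all $f\in\RR_\lambda$,
\[
\|f\|_{\A}\asymp\|W^\circ_\phi f\|_Y\asymp\|(W^\circ_\phi f)^*_a\|_Y\asymp\|(W^\circ_\phi f)^{**}_a\|_Y.
\]
\item If $K>0$ and $\|f\|_{\A}\lesssim\|W_\phi f\|_Y$ for all $f\in L^2\cap\A$, then $\phi$ is Tauberian.
\end{enumerate}
If $\sigma<0$, the same assertions hold for $\phi+\varphi$ with any $\varphi\in\SC$, with $\lambda$ replaced by $(K,L,0)$.
\end{theorem}

\begin{proof}
Fix a balanced adapted triple $\mu_0<\lambda$.

(i) Let $f\in\A$ and $\omega=\K_{\mu_0}W_\eta f$. By Lemma \ref{lem:vv}(ii) and (F2), $\|\omega\|_Y\lesssim\|f\|_{\A}$. So $\omega$ is finite and $f\in\RR_\lambda$. As $|W_\phi^\circ f|\lesssim\omega$, the estimate follows from Lemma \ref{lem:vv}(iv).

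(ii) Since $|F|\le F_a^*\le F_a^{**}$, it remains to bound $\|f\|_{\A}$ by $\|W_\phi^\circ f\|_Y$, which we may assume finite. By Proposition \ref{prop:liouville}(i), $\phi$ has no nonzero null solution. Choose a balanced $\mu$ with $\mu_0\le\mu<\lambda$ and $\K_\mu W_\eta f<\infty$. Proposition \ref{prop:smv} and Lemma \ref{lem:vv}(iii) give $\|f\|_{\A}\le C_\mu\|W_\phi^\circ f\|_Y$. Hence $f\in\A$. By the proof of (i) we can then take $\mu=\mu_0$, and the constant no longer depends on $f$.

(iii) Suppose that $\phi$ is not Tauberian, and let $f$ be the bounded function from Lemma \ref{lem:taub}(i). Since $K,M>0$, there is a balanced $\mu<\lambda$ with $\kappa_\mu\in L^1(G)$, so $f\in\RR_\lambda$. Moreover, $\int_\Gamma\eta_s*\eta_s*\phi\,d\nu(s)$ converges absolutely in $L^1$. It equals $\phi$ modulo $\PP$, and hence equals $\phi$. Thus $T_\phi W_\eta f=W_\phi f=0$, and $W_\eta f$ is a nonzero null solution. Proposition \ref{prop:liouville}(ii) contradicts the hypothesis.

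Now let $\sigma<0$ and $\phi'=\phi+\varphi$. This function is of the adapted type $(K,L,0)$, and the proof of (i) is unchanged. By \eqref{eq:right}, a null solution for $\phi'$ is one for $\Delta\phi'$, which is of type $(K,L,M\wedge2)$. If $\phi'$ is Tauberian, so is $\Delta\phi'$. Then $\phi'$ has no nonzero null solution, and (ii) follows as before. If $\phi'$ is not Tauberian, then $\int\varphi=\int\phi'=0$ by Lemmas \ref{lem:taub}(ii) and \ref{lem:type}. So $\phi'$ is of type $(K,L,M\wedge1)$, and the case of (iii) already proved applies.
\end{proof}

For example, the step function $\Delta^n\one_{B_1}$, $n\ge1$, is Tauberian and of type $(0,L,2n)$ for every $L$. It therefore characterizes $\A$ whenever $J-Q<\sigma<2n$.

\subsection{Polynomials and lacunary sums}
Two more lemmas are needed for the main theorem.

\begin{lemma}\label{lem:poly}
Let $\varphi\in\SC$ have vanishing moments of degree $\le\sigma$, and let $P\in\PP$. If $(A_EW_\varphi P)^\sharp\in Y$ for every compact $E$, in particular if $W_\varphi P\in Y$, then $W_\varphi P=0$.
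\end{lemma}

\begin{proof}
Let $P_k$ be the homogeneous component of $P$ of degree $k$. Then $W_\varphi P((e,t)h)=\sum_{k>\sigma}t^k\,W_\varphi P_k(h)$. Suppose that this is not identically zero, and let $k$ be the largest degree with $W_\varphi P_k\ne0$. For large $E$ we then have $A_EW_\varphi P(e,t)\gtrsim t^k$ as $t\to\infty$. On the other hand, every function $H$ satisfies $H^\sharp\ge|H(e,t)|$ on $B_{2^j}\times I_j$ when $t\in I_j$. Hence $|H(e,t)|\lesssim t^{\sigma-Q/p}\|H^\sharp\|_Y$, which contradicts $k>\sigma$.
\end{proof}

Let $\zeta\in\SC_0$, $n\ge1$ and $R=2^l$ with $l\ge1$. Put $t_i=R^{-i}$, and let $\Lambda_i$ be a maximal $t_{i-1}$-separated subset of $B_1$, so that $\#\Lambda_i\asymp t_{i-1}^{-Q}$. With independent uniformly distributed signs, define
\begin{equation}\label{eq:test}
f=\sum_{i=1}^n\sum_{\xi\in\Lambda_i}\pm\,t_i^\sigma\,\zeta\big(t_i^{-1}(\xi^{-1}\,\cdot)\big)\in\SC_0.
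\end{equation}

\begin{lemma}\label{lem:test}
We have $\|f\|_{\A}\lesssim1$, uniformly in $R$, $n$ and the signs, in each of the following cases: {\rm(a)} $q=\infty$; {\rm(b)} $\A=\F^\sigma_{p,q}$ with $q<p$, and $n\le R^Q$.
\end{lemma}

\begin{proof}
Fix an adapted $\lambda$. By (F3), $|W_\eta\zeta(h^{-1})|\lesssim\kappa_\lambda(h)$. Hence $|W_\eta f|\lesssim\K_\lambda H$, where $H$ equals $t_i^\sigma$ on the disjoint boxes $B(\xi,t_i)\times I_{-li}$, $\xi\in\Lambda_i$, and vanishes elsewhere. With $\Omega_i=\bigcup_{\xi\in\Lambda_i}B(\xi,2t_i)$, Lemma \ref{lem:vv}(ii) gives
\[
\|f\|_{\A}\lesssim\Big\|\sum_it_i^\sigma\one_{\Omega_i\times I_{-li}}\Big\|_Y.
\]
This settles (a). For (b), note that a ball of radius $\tau\ge t_{i-1}$ contains $O((\tau/t_{i-1})^Q)$ points of $\Lambda_i$.

Let $p=\infty$ and let $B$ be a ball of radius $\tau$. If $t_{i-1}\le\tau$, then $|B\cap\Omega_i|\lesssim R^{-Q}|B|$. At most one index satisfies $t_i\le\tau<t_{i-1}$. Hence $\sum_{t_i\le\tau}|B\cap\Omega_i|\lesssim(1+nR^{-Q})|B|\lesssim|B|$, as required.

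Let $p<\infty$ and $0=i_0<i_1<\dots<i_k$. A point of $\Omega_{i_1}\cap\dots\cap\Omega_{i_k}$ lies in $B(\xi_k,2t_{i_k})$ for a chain of points $\xi_j\in\Lambda_{i_j}$ with $|\xi_{j-1}^{-1}\xi_j|<4t_{i_{j-1}}$, where $\xi_0=e$. Counting the chains gives
\[
|\Omega_{i_1}\cap\dots\cap\Omega_{i_k}|\lesssim_kt_{i_k}^Q\prod_{j=1}^k\Big(\frac{t_{i_{j-1}}}{Rt_{i_j}}\Big)^Q=R^{-kQ}.
\]
So $\int(\sum_i\one_{\Omega_i})^m\lesssim_m\sum_{k\le m}(nR^{-Q})^k\lesssim_m1$ for every integer $m\ge1$. Take $m\ge p/q$.
\end{proof}

\subsection{Schwartz kernels}
We now come to the main theorem.

\begin{theorem}\label{thm:main}
Let $\A$ be $\B^\sigma_{p,q}(N)$ or $\F^\sigma_{p,q}(N)$, with $p,q\in(0,\infty]$ and $\sigma\in\R$. Let $\Gamma$ be $(0,\infty)$ or $2^\Z$, and let $\phi\in\SC(N)$.
\begin{enumerate}[\rm(i)]
\item The estimate $\|f\|_{\A}\lesssim\|W_\phi f\|_Y$ holds for all $f\in\SC'$ if and only if $\phi$ is Tauberian.
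\item The estimate $\inf_{P\in\PP}\|W_\phi(f+P)\|_Y\lesssim\|f\|_{\A}$ holds for all $f\in\SC'$ if and only if
\begin{equation}\label{eq:M}\tag{M}
\int_Nx^\alpha\phi(x)\,dx=0\quad\text{whenever }[\alpha]\le\sigma.
\end{equation}
\item Let $\phi\ne0$ satisfy \eqref{eq:M}, and let $a>0$. The estimate $\inf_{P\in\PP}\|(W_\phi(f+P))_a^*\|_Y\lesssim\|f\|_{\A}$ holds for all $f\in\SC'$ if and only if $a>a_0$. The same is true with $**$ in place of $*$.
\end{enumerate}
In particular, the equivalences
\[
\|f\|_{\A}\asymp\inf_P\|W_\phi(f+P)\|_Y\asymp\inf_P\|(W_\phi(f+P))_a^*\|_Y\asymp\inf_P\|(W_\phi(f+P))_a^{**}\|_Y
\]
hold on $\SC'$ if and only if \eqref{eq:T} and \eqref{eq:M} hold and $a>a_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove (i). Necessity is Lemma \ref{lem:taub}(i). Let $\phi$ be Tauberian and $W_\phi f\in Y$. The functions $\phi^{(n)}=\Delta^n\phi$, $n\ge1$, are Tauberian and of type $(K,L,2n)$ for all $K,L$. By Proposition \ref{prop:liouville}(i), they satisfy the hypothesis of Proposition \ref{prop:smv}. By \eqref{eq:right}, $A_EW_{\phi^{(n)}}f\lesssim_nA_{E'}W_\phi f$ for a larger compact set $E'$. So Lemma \ref{lem:vv}(iii) gives
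\begin{equation}\label{eq:diff}
\|(A_EW_{\phi^{(n)}}f)^\sharp\|_Y\lesssim_{n,E}\|W_\phi f\|_Y.
\end{equation}

By \eqref{eq:tempered}, $\K_\mu W_\eta f<\infty$ for a balanced adapted triple $\mu=(m,m,m)$. Let $P$ be given by Lemma \ref{lem:rep}, and take $2n>m\vee\deg P$. Then $W_{\phi^{(n)}}f=W_{\phi^{(n)}}(f+P)=W^\circ_{\phi^{(n)}}f$. Proposition \ref{prop:smv} and \eqref{eq:diff} show that $f\in\A$.

To obtain a uniform constant, fix a balanced adapted $\mu_0=(K_0,L_0,M_0)$ and $n\ge1$ with $2n>M_0$, independently of $f$. Since $f\in\A$, we have $\K_{\mu_0}W_\eta f\in Y$. Lemma \ref{lem:rep} yields $P'\in\PP$ with $W_{\phi^{(n)}}(f+P')=W^\circ_{\phi^{(n)}}f\in Y$. By \eqref{eq:diff} and Lemma \ref{lem:poly}, $W_{\phi^{(n)}}P'=0$. Proposition \ref{prop:smv} for $\mu_0$ and \eqref{eq:diff} now give (i).

\medskip\noindent\textbf{Step 2.} We prove sufficiency in (ii) and (iii). Let $M$ be the least degree $[\alpha]$ exceeding $\sigma$. Under \eqref{eq:M}, $\phi$ is of an adapted type $\lambda=(K,L,M)$. For $f\in\A$, we have $\|\K_\lambda W_\eta f\|_Y\lesssim\|f\|_{\A}$, and Lemma \ref{lem:rep} gives $P$ with $|W_\phi(f+P)|\lesssim\K_\lambda W_\eta f$. It remains to apply Lemma \ref{lem:vv}(iv).

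\medskip\noindent\textbf{Step 3.} We prove necessity in (ii). Suppose that the least degree $m$ of a nonzero moment of $\phi$ satisfies $m\le\sigma$. By Taylor's formula, for $f\in\SC+\PP$ and $t\to0$,
\[
t^{-m}f*\phi_t(x)\longrightarrow Df(x):=\sum_{[\alpha]=m}\frac1{\alpha!}\,\partial_y^\alpha\big[f(xy^{-1})\big]_{y=e}\int z^\alpha\phi(z)\,dz
\]
locally uniformly. The differential operator $D$ is nonzero, left-invariant and homogeneous of degree $m$. The distribution $f\mapsto Df(e)$ is not a polynomial, so $D\zeta(e)\ne0$ for some $\zeta\in\SC_0$. For each $P\in\PP$ we have $D(\zeta+P)\ne0$, and hence $|W_\phi(\zeta+P)(\cdot,t)|\gtrsim t^m$ on some ball for all small $t$. If $m<\sigma$ or $q<\infty$, it follows that $W_\phi(\zeta+P)\notin Y$, although $\zeta\in\A$.

Let $m=\sigma$ and $q=\infty$. Take $f$ as in \eqref{eq:test} with $R=2$, so that $\|f\|_{\A}\lesssim1$. By Fatou's lemma,
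\[
\|W_\phi(f+P)\|_Y\ge\|Df+DP\|_{L^p}\ge\tfrac12\|Df\|_{L^p},
\]
where the last step uses $Df\in\SC$ and $DP\in\PP$. Choose $c\in(0,1)$ with $|D\zeta|\ge c$ on $B_c$, and put $\Sigma=\sum_{i}\sum_{\xi\in\Lambda_i}\one_{B(\xi,ct_i)}$. Then $\Sigma\le n$ and $\int_{B_2}\Sigma\gtrsim n$. With $\vartheta=p\wedge2$, Khintchine's inequality gives
\[
\mathbb E\int_{B_2}|Df|^\vartheta\gtrsim\int_{B_2}\Sigma^{\vartheta/2}\ge n^{\vartheta/2-1}\int_{B_2}\Sigma\gtrsim n^{\vartheta/2}.
\]
So $\|Df\|_{L^p}\gtrsim\sqrt n$ for some choice of signs, and the estimate in (ii) fails.

\medskip\noindent\textbf{Step 4.} We prove necessity in (iii). If $f\in\SC_0$, then $W_\phi f=T_\phi W_\eta f\in Y$. By Lemma \ref{lem:poly}, the infimum over $P$ is then attained at $P=0$. Since $\phi\notin\PP$, there is $\zeta\in\SC_0$ with $\zeta*\phi(e)\ne0$. Thus $|W_\phi\zeta(e,u)|\ge c>0$ for all $u$ in a set $U\subseteq I_0$ with $\nu(U)>0$. Let $0<a\le a_0$.

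\emph{Case 1: $a\le Q/p$.} For $u\in U$ we have $(W_\phi\zeta)_a^*(x,u)\ge c\jb x^{-a}$. This function of $x$ is not in $L^p$, so $(W_\phi\zeta)^*_a\notin Y$.

\emph{Case 2: $a>Q/p$.} Then $\A=\F^\sigma_{p,q}$ with $q<p$ and $aq\le Q$. Take $f$ as in \eqref{eq:test} with $n=\lfloor R^Q\rfloor$, so that $\|f\|_{\A}\lesssim1$. For $\xi\in\Lambda_i$ and $u\in U$, the random sum $W_\phi f(\xi,t_iu)$ contains the term $\pm t_i^\sigma W_\phi\zeta(e,u)$. Hence $\mathbb E|W_\phi f(\xi,t_iu)|^q\gtrsim t_i^{\sigma q}$. The sets $B(\xi,t_{i-1}/2)\times t_iU$ are disjoint and lie in $B_2\times(0,1]$. By H\"older's inequality,
\begin{align*}
\mathbb E\|(W_\phi f)_a^*\|_Y^q&\gtrsim\mathbb E\int_{B_2}\int_{t\le1}\big(t^{-\sigma}(W_\phi f)_a^*(y,t)\big)^q\,d\nu(t)\,dy\\
&\gtrsim\sum_{i=1}^n\sum_{\xi\in\Lambda_i}\int_{B(\xi,t_{i-1}/2)}\frac{dy}{(1+|\xi^{-1}y|/t_i)^{Q}}\gtrsim nR^{-Q}\log R\gtrsim\log R.
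\end{align*}
Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{remark}
(1) For $\phi\in\SC_0$ the polynomials play no role. The hypotheses of \cite[Theorem 5.1]{HRRV} imply \eqref{eq:T} by Lemma \ref{lem:taub}(i). So that theorem holds without the restriction $a>|\sigma|$, and it fails for $a\le a_0$.

(2) Conditions \eqref{eq:T} and \eqref{eq:M} remain necessary if the first equivalence is only required for $f\in\A$. This follows from Theorem \ref{thm:main}(ii) and Theorem \ref{thm:rough}(iii).

(3) For $\F^\sigma_{\infty,\infty}$, the paper \cite{HRRV} uses a quasi-norm of $F$ built from averages over balls. It lies between $c_E\|(A_EF)^\sharp\|_Y$ and $\|F\|_Y$. Our lower bounds pass through the first of these quantities, so the equivalences hold for that quasi-norm too, for every $a>0$.
\end{remark}

\section{Reproducing formulae and Hardy spaces}\label{sec:appl}

We end with two consequences of the characterizations.

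\subsection{Calder\'on reproducing formulae}

\begin{theorem}\label{thm:calderon}
A function $\phi\in\SC$ is Tauberian if and only if there is $\psi\in\SC_0$ such that
\[
f=\int_\Gamma f*(\phi*\psi)_t\,d\nu(t)\quad\text{weakly, for all }f\in\SC_0'.
\]
\end{theorem}

\begin{proof}
The formula implies \eqref{eq:T} by Lemma \ref{lem:taub}(i). In particular, $\eta$ is Tauberian for $2^\Z$. Hence $\theta=\sum_j2^{-j^2}(\eta*\eta)_{2^j}\in\SC_0$ has the property that $\widehat\theta(\pi)=\sum_j2^{-j^2}\widehat{\eta_{2^j}}(\pi)^*\widehat{\eta_{2^j}}(\pi)$ is injective for every nontrivial irreducible $\pi$. The same is true of $\widehat{\theta_t}(\pi)=\widehat\theta(\pi\circ\delta_t)$.

Now let $\phi$ be Tauberian. Then so is $u=\phi*\theta\in\SC_0$, because $\widehat{u_t}=\widehat{\theta_t}\,\widehat{\phi_t}$. By (F1), the quasi-norm of $\B^0_{2,2}$ is equivalent on $L^2$ to the $L^2$ norm. So by Theorem \ref{thm:rough}(ii), the positive operator
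\[
Sf=\int_\Gamma f*u_t*\widetilde u_t\,d\nu(t)
\]
is bounded and invertible on $L^2$. It commutes with left translations and with the dilations from $\Gamma$. By (F3), $\zeta=\int_\Gamma u_s*\widetilde u_s*\eta\,d\nu(s)$ lies in $\SC_0$, and $W_\zeta f=W_\eta Sf$. Since $\|Sf\|_{L^2}\gtrsim\|f\|_{L^2}$, Theorem \ref{thm:rough}(iii) shows that $\zeta$ is Tauberian.

Let $\varphi=S^{-1}\widetilde u\in L^2$. By (F3), $W_\zeta\varphi=W_\eta\widetilde u$ is $O(\|g\|^{-m})$ for every $m$. Propositions \ref{prop:liouville}(i) and \ref{prop:smv}, applied to $\zeta$ with $\mu=(n,n,n)$ and $n=n(m)$ large, give
\[
|W_\eta\varphi(g)|\lesssim\int_G\|gh\|^{-m}\kappa_\mu(h)\,dh\le\|g\|^{-m}\int_G\|h\|^{2m}\kappa_\mu(h)\,dh\lesssim\|g\|^{-m}.
\]
Thus the expansion $\varphi=\iint W_\eta\varphi(y,s)\,\eta_s(y^{-1}\cdot)\,dy\,d\nu(s)$ converges absolutely in every Schwartz seminorm, and $\varphi\in\SC_0$. Put $\psi=\theta*\varphi$. For $f\in\SC_0$,
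\[
f=S^{-1}Sf=\int_\Gamma f*u_t*\varphi_t\,d\nu(t)=\int_\Gamma f*(\phi*\psi)_t\,d\nu(t).
\]
Finally, let $\chi\in\SC_0$. By (F3), $\chi'=\int_\Gamma(\phi*\psi)_t*\chi\,d\nu(t)$ converges in $\SC_0$. We have $f*\chi'=f*\chi$ for all $f\in\SC_0$, so $\chi'=\chi$. The formula on $\SC_0'$ follows by duality.
\end{proof}

\subsection{Hardy spaces}
For $0<p<\infty$, one has $\|f\|_{H^p}\asymp\|\sup_{t>0}|f*\varphi_t|\|_{L^p}$ if $\varphi\in\SC$ has integral one and its dilates commute under convolution; see \cite[Corollary 4.17]{FS} and \cite[Section 8.1]{HRRV}. The commutativity can be dropped.

\begin{corollary}
Let $0<p<\infty$ and $\phi\in\SC$ with $\int\phi=1$. Then $\|f\|_{H^p}\asymp\|\sup_{t>0}|f*\phi_t|\|_{L^p}$ for all $f\in\SC'$.
\end{corollary}

\begin{proof}
Take $\A=\F^0_{p,\infty}$ and $\Gamma=(0,\infty)$, so that the right-hand side is $\|W_\phi f\|_Y$. By symmetry, it suffices to show that $\|W_\varphi f\|_Y\lesssim\|W_\phi f\|_Y$ for any $\varphi\in\SC$ of integral one. Assume that $W_\phi f\in Y$. By Lemma \ref{lem:taub}(ii) and Theorem \ref{thm:main}(i), $\|f\|_{\A}\lesssim\|W_\phi f\|_Y$. Lemmas \ref{lem:rep} and \ref{lem:vv}(ii), for an adapted triple with $M=1$, give one polynomial $P$ such that
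\[
\|W_\psi(f+P)\|_Y\lesssim_\psi\|W_\phi f\|_Y\quad\text{for all }\psi\in\SC\text{ with }\textstyle\int\psi=0.
\]
For $\psi=\phi-\rho(z)\phi$, both $f*\psi$ and $(f+P)*\psi$ lie in $L^p$, so the polynomial $P*\psi$ vanishes. As $z$ is arbitrary, $P*\phi$ is constant. Since $P*\phi$ and $P$ have the same leading part, $P$ is constant and can be omitted. Now take $\psi=\varphi-\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H.-Q. Bui and T. Candy, \emph{A characterisation of the Besov-Lipschitz and Triebel-Lizorkin spaces using Poisson like kernels}, arXiv:1502.06836.

\bibitem{BPT1} H.-Q. Bui, M. Paluszy\'nski and M. H. Taibleson, \emph{A maximal function characterization of weighted Besov-Lipschitz and Triebel-Lizorkin spaces}, Studia Math. 119 (1996), 219--246.

\bibitem{BPT2} H.-Q. Bui, M. Paluszy\'nski and M. H. Taibleson, \emph{Characterization of the Besov-Lipschitz and Triebel-Lizorkin spaces. The case $q<1$}, J. Fourier Anal. Appl. 3 (1997), 837--846.

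\bibitem{BT} H.-Q. Bui and M. H. Taibleson, \emph{The characterization of the Triebel-Lizorkin spaces for $p=\infty$}, J. Fourier Anal. Appl. 6 (2000), 537--550.

\bibitem{Ca} M. Calzi, \emph{Besov and Triebel-Lizorkin spaces on filtered Lie groups with polynomial growth, I: Inclusions, discretization, duality}, arXiv:2609.17085.

\bibitem{CGGP} M. Christ, D. Geller, P. G{\l}owacki and L. Polin, \emph{Pseudodifferential operators on groups with dilations}, Duke Math. J. 68 (1992), 31--65.

\bibitem{CS} M. Christ and A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. 93 (2006), 447--473.

\bibitem{Fo} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

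\bibitem{FM} H. F\"uhr and A. Mayeli, \emph{Homogeneous Besov spaces on stratified Lie groups and their wavelet characterization}, J. Funct. Spaces Appl. (2012), Art. ID 523586.

\bibitem{Gl} P. G{\l}owacki, \emph{The algebra of Calder\'on-Zygmund kernels on a homogeneous group is inverse-closed}, J. Anal. Math. 131 (2017), 337--365.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.

\bibitem{HS} W. Hebisch and A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. 96 (1990), 231--236.

\bibitem{HN} B. Helffer and J. Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations 4 (1979), 899--958.

\bibitem{HRRV} G. Hu, D. Rottensteiner, M. Ruzhansky and J. T. van Velthoven, \emph{Besov and Triebel-Lizorkin spaces on homogeneous groups}, arXiv:2501.08997.

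\bibitem{Pa} B. J. Park, \emph{Some maximal inequalities on Triebel-Lizorkin spaces for $p=\infty$}, arXiv:1710.01400.

\bibitem{Sa} S. Sato, \emph{Hardy spaces on homogeneous groups and Littlewood-Paley functions}, arXiv:1905.04015.

\bibitem{Sh} \`E. \`E. Shnol', \emph{On the behavior of the eigenfunctions of Schr\"odinger's equation}, Mat. Sb. 42 (1957), 273--286.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\end{thebibliography}

\end{document}
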